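\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[unicode]{hyperref}

\setenumerate{label=(\roman*),leftmargin=*,labelindent=\parindent}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\previewname}{}
\newtheorem*{previewthm}{\previewname}
\newenvironment{preview}[1]
  {\renewcommand{\previewname}{\ref{#1}.\ Theorem}\begin{previewthm}}
  {\end{previewthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qA}{\mathsf{A}}
\newcommand{\qD}{\mathsf{D}}
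\newcommand{\qK}{\mathsf{K}}
\newcommand{\qL}{\mathsf{L}}
\newcommand{\qS}{\mathsf{S}}
\newcommand{\qCat}{\mathsf{qCat}}
\newcommand{\Radj}{\mathsf{Radj}}
\newcommand{\Ladj}{\mathsf{Ladj}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\eK}{\mathcal{K}}
\newcommand{\eV}{\mathcal{V}}
\newcommand{\eB}{\mathcal{B}}
\newcommand{\eC}{\mathcal{C}}
\newcommand{\eJ}{\mathcal{J}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title[On the definability of universal constructions]{On the definability of universal constructions in $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riehl and Verity show that an $\infty$-category in any $\infty$-cosmos is complete once it has products and pullbacks, by constructing general limits from these. In this paper, we prove that every existence theorem of this kind for quasi-categories is witnessed by a construction, and therefore holds in every $\infty$-cosmos. This follows from a general definability theorem: \emph{a right adjoint between presentable $\infty$-categories that is essentially surjective and full on isomorphisms is an equivalence}. The method is to recover non-invertible morphisms from the homotopy fixed points of actions of one very large group. We deduce that a presentable $\infty$-category with enough object classifiers is an $\infty$-topos, so that universality of colimits is redundant in the characterisation of Rezk and Lurie. We also prove, over every base of enrichment, that the preservation clause in Albert and Kelly's definition of the closure of a class of colimits follows from the existence clause.
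\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riehl and Verity develop the theory of $\infty$-categories inside an $\infty$-\emph{cosmos}, a category $\eK$ enriched in quasi-categories whose objects might be $(\infty,1)$-categories in any of several models, $(\infty,n)$-categories, or fibred versions of these. In \cite[6.3.9]{RV} they prove that an object of any $\infty$-cosmos which has pullbacks and $\kappa$-small products has all $\kappa$-small limits. For quasi-categories this is due to Lurie \cite[4.4.2.6]{HTT}, and one might hope to obtain the general case by applying his statement to the functor spaces $\Fun_{\eK}(D,A)$. The difficulty is that the limits of $A$ correspond to those limits in $\Fun_{\eK}(D,A)$ that are \emph{stable under precomposition}, and a bare existence statement says nothing about stability. This particular theorem survives because it is proved by a construction: a functor that preserves the ingredients also preserves the result.

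Some existence theorems do not behave in this way. A small poset with all joins has all meets, but a map that preserves joins need not preserve meets. Albert and Kelly \cite{AK} accordingly require both existence and preservation when they define the closure of a class of colimits, and both appear in Rezk's characterisation of the corresponding closure for quasi-categories \cite[\S4]{Rezk}. We shall show that existence implies preservation whenever the hypotheses have bounded size. For limits and colimits the result reads as follows.

\begin{preview}{thm:limits}
Let $\Phi$ and $\Psi$ be small sets of small simplicial sets and let $X$ be a small simplicial set. The following are equivalent.
\begin{enumerate}
\item Every small quasi-category with $\Phi$-limits and $\Psi$-colimits has $X$-limits.
\item In every $\infty$-cosmos, every $\infty$-category with $\Phi$-limits and $\Psi$-colimits has $X$-limits, and every functor between such $\infty$-categories that preserves $\Phi$-limits and $\Psi$-colimits preserves $X$-limits.
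\item In every small quasi-category with $\Phi$-limits and $\Psi$-colimits, every diagram of shape $X$ has a limit that lies in the closure of its vertices under $\Phi$-limits and $\Psi$-colimits.
\end{enumerate}
\end{preview}

The same holds when the hypotheses include exactness conditions or further algebraic structure, and when the conclusion asserts the existence of some other adjoint; see Theorems \ref{thm:exactness} and \ref{thm:transfer}. In Theorem \ref{thm:AK} we prove the corresponding statement in the original setting of Albert and Kelly, for an arbitrary class of weights over an arbitrary base of enrichment. To our knowledge the question of whether existence implies preservation there has been open since \cite{AK}.

The reason behind Theorem \ref{thm:limits} has little to do with limits in particular. A choice of $X$-limits is a structure that is unique when it exists. So condition (i) says that a certain forgetful functor is an equivalence on objects and isomorphisms, while the preservation statement says that it is an equivalence outright. Our main theorem is that there is no difference between the two.

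\begin{preview}{thm:main}
Let $G\colon\qL\to\qK$ be a right adjoint from a complete quasi-category to a presentable one. Suppose that every object of $\qK$ is isomorphic to one of the form $GX$, and that every isomorphism $GX\to GY$ is homotopic to the image of an isomorphism $X\to Y$. Then $G$ is an equivalence.
\end{preview}

Thus equivalences, and hence limits, of presentable quasi-categories and right adjoints are detected on spaces of objects. We are not aware that this was known even for ordinary locally presentable categories. The corresponding statement for left adjoints is false; see Remark \ref{rmk:sharp}.

Theorem \ref{thm:main} also has a consequence for the foundations of higher topos theory. A theorem of Rezk and Lurie \cite[6.1.6.8]{HTT} characterises $\infty$-topoi as the presentable quasi-categories that satisfy two axioms: colimits are universal, and there are enough object classifiers. The first axiom turns out to follow from the second.

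\begin{preview}{thm:topos}
For a presentable quasi-category $\qK$ the following are equivalent.
\begin{enumerate}
\item $\qK$ is an $\infty$-topos.
\item For all sufficiently large regular cardinals $\kappa$, the class of relatively $\kappa$-compact morphisms has a classifying object.
\item Every small set of morphisms is contained in a pullback-stable class that has a classifying object.
\item The functor sending an object $X$ to the core of $\qK_{/X}$ carries small colimits to limits.
\end{enumerate}
\end{preview}

To explain the proof of Theorem \ref{thm:main}, note that we are told nothing about non-invertible morphisms, and must manufacture them from isomorphisms using only limits. Every morphism is a split monomorphism followed by a product projection, so consider a split monomorphism $A\to B$. For a set $T$, let $W(T)$ be the object obtained by gluing $T$ copies of $B$ along $A$. The permutations of $T$ act on $W(T)$. When $T$ is large, an element of $W(T)$ involves only a few of the copies. If it is invariant it can be moved away from those copies, and so it comes from $A$. In an ordinary category this exhibits $A\to W(T)$ as an inclusion of fixed points. In a quasi-category there are infinitely many layers of coherence to dispose of, and we use a new cardinal for each of them.

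\begin{preview}{thm:fixed}
Let $\kappa$ be a regular cardinal and let $\Gamma$ be the restricted product of the free groups of ranks $\kappa,\kappa^+,\kappa^{++},\ldots$. If $M$ is a functor from sets and partial functions to spaces that preserves $\kappa$-filtered colimits, then $M(\emptyset)^{h\Gamma}\to M(\Gamma)^{h\Gamma}$ is an equivalence.
\end{preview}

In \S\ref{sec:background} we collect the facts that we use about presentable quasi-categories and $\infty$-cosmoi. In \S\ref{sec:fixed} we prove Theorem \ref{thm:fixed}. In \S\ref{sec:definability} we deduce Theorem \ref{thm:main}, together with a companion result which says that a presentable quasi-category has no proper wide subcategory closed under limits. The applications to limits and colimits appear in \S\ref{sec:construction} and those to $\infty$-topoi in \S\ref{sec:descent}.

Several earlier results and ideas lie close to ours. Theorem \ref{thm:main} is an analogue, for theories defined by limits, of Beth's theorem \cite{Beth} that implicit definitions can be made explicit. For additive categories it is elementary, by the familiar device of regarding a morphism $A\to B$ as an entry of a triangular automorphism of $A\oplus B$. In general, a left exact functor between finitely complete quasi-categories is known to be an equivalence if it induces an equivalence of homotopy categories \cite[\S7.6]{Cisinski}, but that hypothesis involves all morphisms. The case $\Psi=\emptyset$ of Theorem \ref{thm:limits} can also be extracted from Rezk's description of free completions \cite{Rezk}. Mixed hypotheses do occur: in ordinary categories, Chen \cite{Chen} constructs sifted colimits from filtered colimits and reflexive coequalisers with the help of pullbacks. The device of moving a small support off itself is classical, for instance in the permutation models of Fraenkel and Mostowski. The principle that each successor cardinal accounts for one cohomological degree goes back at least to Mitchell \cite{Mitchell}. Finally, Theorem \ref{thm:fixed} has the same form as the Sullivan conjecture \cite{Miller}, although its proof is unrelated and far easier.

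\subsection{Size conventions}

Smallness refers to a fixed Grothendieck universe. Regular cardinals are small and infinite. Completeness, cocompleteness, and preservation of limits refer to small diagrams. The functor spaces of an $\infty$-cosmos are taken to be small. As in \cite{RV}, quasi-categories are set in the typeface $\qK$, and the term ``$\infty$-category'' is reserved from now on for an object of an $\infty$-cosmos.

\section{Presentable quasi-categories and \texorpdfstring{$\infty$}{infinity}-cosmoi}\label{sec:background}

This section contains no new results. In \S\ref{ssec:presentable} we fix terminology for presentable quasi-categories and their subcategories. In \S\ref{ssec:exact} we recall two facts about adjunctions, which will not be needed until \S\ref{sec:construction}.

\subsection{Presentability and closure under limits}\label{ssec:presentable}

We write $\qS$ and $\qCat$ for the quasi-categories of small spaces and of small quasi-categories. A quasi-category $\qK$ has a homotopy category $h\qK$ and a \emph{core} $\qK^{\simeq}$, its maximal Kan complex. An \emph{isomorphism} in $\qK$ is a morphism that is invertible in $h\qK$, and a \emph{split monomorphism} is one that has a retraction in $h\qK$. An \emph{action} of a group $\Gamma$ on an object $A$ is a functor $B\Gamma\to\qK$ that sends the base point to $A$. Its limit is written $A^{h\Gamma}$; for the trivial action this is the cotensor $A^{B\Gamma}$.

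\begin{rec}[presentable quasi-categories]\label{rec:presentable}
We use the following facts from \cite{HTT}.
\begin{enumerate}
\item\label{itm:generators} A presentable quasi-category $\qK$ is complete and cocomplete. For some regular cardinal $\kappa$, the functors $\Map(C,-)\colon\qK\to\qS$ that preserve $\kappa$-filtered colimits jointly reflect isomorphisms \cite[5.5.1.1, 5.5.2.4]{HTT}.
\item\label{itm:PrR} A functor between presentable quasi-categories is a right adjoint if and only if it is accessible and preserves limits. Presentable quasi-categories and right adjoints admit small limits, which are computed as limits of large quasi-categories \cite[5.5.2.9, 5.5.3.18]{HTT}.
\item\label{itm:commute} In $\qS$, $\kappa$-filtered colimits commute with $\kappa$-small limits \cite[5.3.3.3]{HTT}.
\end{enumerate}
\end{rec}

\begin{defn}[subcategories closed under limits]\label{defn:closed}
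A \emph{subcategory} $\qL\subseteq\qK$ is the preimage of a subcategory of $h\qK$. We always require that an isomorphism whose domain is in $\qL$ lies in $\qL$. It is \emph{wide} if it contains every object, and hence every isomorphism. When $\qK$ is complete, we say that $\qL$ is \emph{closed under limits} if for each small diagram in $\qL$
\begin{enumerate}
\item its limit cone in $\qK$ lies in $\qL$, and
\item\label{itm:induced} for any cone over it whose summit and legs lie in $\qL$, the induced morphism to the limit lies in $\qL$.
\end{enumerate}
\end{defn}

The mapping spaces of $\qL$ are unions of components of those of $\qK$, so this says exactly that $\qL$ is complete and that the inclusion preserves limits. The preimage of such a subcategory under a limit-preserving functor between complete quasi-categories is again closed under limits.

\subsection{Adjunctions and exact squares}\label{ssec:exact}

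For the axioms of an $\infty$-cosmos $\eK$ see \cite[2.1.1]{RV}. We need only know that $\eK$ is enriched in quasi-categories $\Fun_{\eK}(D,A)$ and has cotensors by small simplicial sets, with $\Fun_{\eK}(D,A^X)\cong\Fun_{\eK}(D,A)^X$. Adjunctions are formed in the homotopy 2-category, whose hom-categories are $h\Fun_{\eK}(D,A)$.

\begin{defn}[exact squares, limits]
Suppose that in a commutative square
\[
\begin{tikzcd}
A\arrow[r,"f"]\arrow[d,"u"'] & A'\arrow[d,"u'"]\\
B\arrow[r,"g"'] & B'
\end{tikzcd}
\]
the functors $u$ and $u'$ have left adjoints $\ell$ and $\ell'$. The square is \emph{exact} if its mate $\ell'g\Rightarrow f\ell$ is invertible. Exactness with respect to right adjoints is defined dually. An $\infty$-category $A$ \emph{has $X$-limits} if the diagonal $A\to A^X$ has a right adjoint, and a functor between two such $\infty$-categories \emph{preserves} them if the resulting square of diagonals is exact. Colimits are defined using left adjoints.
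\end{defn}

For quasi-categories these are the usual notions.

\begin{prop}[{\cite[3.2.11]{RV}}]\label{prop:representable}
Let $\eK$ be an $\infty$-cosmos.
\begin{enumerate}
\item A functor $u\colon A\to B$ has a left adjoint if and only if each $\Fun_{\eK}(D,u)$ has a left adjoint and, for each $e\colon D'\to D$, the precomposition square from $\Fun_{\eK}(D,u)$ to $\Fun_{\eK}(D',u)$ is exact.
\item A square between functors that have left adjoints is exact if and only if its image under each $\Fun_{\eK}(D,-)$ is exact.
\end{enumerate}
The same holds for right adjoints.
\end{prop}

\begin{ex}
The exactness condition in (i) cannot be omitted. In the $\infty$-cosmos whose objects are isofibrations of quasi-categories, let $A$ be the inclusion $\{1\}\to\Delta^1$. If $D$ is an isofibration $p$, then $\Fun(D,A)$ is the poset of those cosieves in the codomain of $p$ that contain the image of $p$, and this has an initial object. But precomposition with the map from $\emptyset\to\Delta^0$ to $\Delta^0\to\Delta^0$ is the functor $\{1\}\to\Delta^1$, which does not preserve it.
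\end{ex}

Let $\Radj\subseteq\qCat^{\Delta^1}$ be the subcategory of functors that have left adjoints and exact squares between them, and define $\Ladj$ dually. The next result has a strict counterpart in \cite[3.2.10]{RV}.

\begin{prop}[{\cite[4.7.4.18]{HA}}]\label{prop:radj}
The quasi-categories $\Radj$ and $\Ladj$ are presentable and their inclusions into $\qCat^{\Delta^1}$ are right adjoints. In particular they are closed under limits.
\end{prop}

\section{Homotopy fixed points of large free actions}\label{sec:fixed}

In \S\ref{ssec:displacement} we show that a large group acting freely leaves only the obvious homotopy classes invariant. In \S\ref{ssec:fixed} we apply this observation infinitely many times to compute a space of homotopy fixed points.

\subsection{Displacing supports}\label{ssec:displacement}

\begin{ntn}
Let $\Par$ be the category of small sets and partial functions. It is equivalent to the category of pointed sets by the functor $T\mapsto T_+$ that adjoins a base point. The empty set is a zero object of $\Par$, so any functor $M$ on $\Par$ comes with maps
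\[
M(\emptyset)\xrightarrow{\ s\ }M(T)\xrightarrow{\ q\ }M(\emptyset)
\]
and a homotopy $qs\simeq\id$, all natural in $T$. The composite $sq$ is the image under $M$ of the nowhere defined function $0\colon T\to T$.
\end{ntn}

\begin{lem}[displacement]\label{lem:displacement}
Let $\lambda$ be a regular cardinal and let $M\colon\Par\to\qS$ preserve $\lambda$-filtered colimits. Let $F$ be a group of cardinality at least $\lambda$ that acts freely on a set $T$. If $K$ is a finite complex and $v\colon K\to M(T)$ satisfies $M(\gamma)v\simeq v$ for every $\gamma\in F$, then $v\simeq sqv$.
\end{lem}

\begin{proof}
The set $T$ is the $\lambda$-filtered colimit in $\Par$ of its subsets of cardinality less than $\lambda$. Hence $v\simeq M(j)w$ for the inclusion $j\colon S\to T$ of such a subset and some $w\colon K\to M(S)$. Since the action is free, at most $|S\times S|<\lambda$ elements $\gamma$ satisfy $\gamma S\cap S\neq\emptyset$. So we may choose $\gamma$ with $\gamma S\cap S=\emptyset$.

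Let $e\colon T\to T$ be the partial identity function with domain $S$. Then $ej=j$ and $e\gamma j=0j$, so that
\[
v\simeq M(e)v\simeq M(e)M(\gamma)v\simeq M(e\gamma j)w=M(0j)w\simeq sqv.\qedhere
\]
\end{proof}

\subsection{The fixed point theorem}\label{ssec:fixed}

\begin{ntn}\label{ntn:group}
Fix a regular cardinal $\kappa$. Put $\kappa_0=\kappa$ and $\kappa_{n+1}=\kappa_n^+$, and let $F_n$ be the free group of rank $\kappa_n$, which has cardinality $\kappa_n$. Let $\Gamma\subseteq\prod_{n\geq0}F_n$ be the restricted product, consisting of the sequences with only finitely many non-identity terms. It is the union of the subgroups
\[
\Gamma_n=F_0\times\cdots\times F_{n-1},
\]
and $|\Gamma_n|<\kappa_n$. We write $\Gamma=\Gamma_n\times T_n$, where $T_n$ is the restricted product of the $F_m$ with $m\geq n$. The group $\Gamma$ acts on its underlying set by left translation, and so on the value $M(\Gamma)$ of any functor on $\Par$. The maps $s$ and $q$ are equivariant for the trivial action on $M(\emptyset)$.
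\end{ntn}

\begin{thm}[fixed points]\label{thm:fixed}
If $M\colon\Par\to\qS$ preserves $\kappa$-filtered colimits, then $s^{h\Gamma}\colon M(\emptyset)^{h\Gamma}\to M(\Gamma)^{h\Gamma}$ is an equivalence.
\end{thm}

\begin{proof}
Put $Y_n=M(\Gamma)^{h\Gamma_n}$ and $Z_n=M(\emptyset)^{h\Gamma_n}$. These form towers, and $s$ and $q$ induce maps of towers $s_n\colon Z_n\to Y_n$ and $q_n\colon Y_n\to Z_n$ that exhibit $Z$ as a retract of $Y$. Since $B\Gamma$ is the union of the $B\Gamma_n$, the limits of these towers are $M(\Gamma)^{h\Gamma}$ and $M(\emptyset)^{h\Gamma}$. It suffices to show that the retraction $\lim_n q_n$ has contractible fibres.

We first examine the transition map $p_n\colon Y_{n+1}\to Y_n$. Define
\[
M_n\colon\Par\to\qS,\qquad M_n(T)=M(\Gamma_n\times T)^{h\Gamma_n},
\]
where $\Gamma_n$ acts on the first factor. The endofunctor $\Gamma_n\times-$ of $\Par$ preserves colimits, $M$ preserves $\kappa_n$-filtered colimits, and $B\Gamma_n$ is $\kappa_n$-small. By \ref{rec:presentable}\ref{itm:commute}, $M_n$ therefore preserves $\kappa_n$-filtered colimits. We have $Y_n=M_n(T_n)$ and $Z_n=M_n(\emptyset)$, and $s_n$ and $q_n$ are the maps $s$ and $q$ for the functor $M_n$. The group $F_n$ acts freely on $T_n$, and since $\Gamma_{n+1}=\Gamma_n\times F_n$ the map $p_n$ is the projection
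\[
M_n(T_n)^{hF_n}\longrightarrow M_n(T_n).
\]
In particular $M_n(\gamma)p_n\simeq p_n$ for all $\gamma\in F_n$. Applying Lemma \ref{lem:displacement} with $\lambda=\kappa_n$, we find that
\begin{equation}
p_nv\simeq s_nq_np_nv\qquad\text{for every finite complex $K$ and every $v\colon K\to Y_{n+1}$.}\tag{$*$}
\end{equation}

Now fix a point $z$ of $\lim_nZ_n$, with components $z_n$. The fibre of $\lim_nq_n$ over $z$ is the limit of the tower formed by the homotopy fibres $N_n$ of $q_n$ over $z_n$. The points $s_nz_n$ make this a tower of pointed spaces. We claim that $\pi_kN_{n+1}\to\pi_kN_n$ is trivial for all $k\geq0$.

Given a pointed map $S^k\to N_{n+1}$, let $v\colon S^k\to Y_{n+1}$ be its composite with the inclusion of the fibre. Then $q_np_nv$ is homotopic to the constant map at $z_n$. By $(*)$, the pointed map $p_nv$ is freely homotopic to the constant map at $s_nz_n$, so it represents the trivial element of $\pi_kY_n$. Thus the image of our class in $\pi_kN_n$ lies in the kernel of the last map in the exact sequence
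\[
\pi_{k+1}Y_n\longrightarrow\pi_{k+1}Z_n\longrightarrow\pi_kN_n\longrightarrow\pi_kY_n.
\]
The first map is surjective, because $q_n$ has the pointed section $s_n$. So that kernel is trivial, which proves the claim.

A tower of groups with trivial transition maps has trivial $\lim$ and $\lim^1$, and a tower of pointed sets with trivial transition maps has trivial limit. The Milnor exact sequences \cite[IX.3.1]{BK}
\[
*\longrightarrow{\lim_n}^1\,\pi_{k+1}N_n\longrightarrow\pi_k\lim_nN_n\longrightarrow\lim_n\pi_kN_n\longrightarrow*\qquad(k\geq0)
\]
now show that $\lim_nN_n$ is contractible.
\end{proof}

\begin{cor}\label{cor:fixed}
Let $\qK$ be presentable, choose $\kappa$ as in \ref{rec:presentable}\ref{itm:generators}, and let $\Gamma$ be the associated group. If $W\colon\Par\to\qK$ preserves filtered colimits, then $s^{h\Gamma}\colon W(\emptyset)^{h\Gamma}\to W(\Gamma)^{h\Gamma}$ is an isomorphism.
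\end{cor}

\begin{proof}
The functors $\Map(C,-)$ of \ref{rec:presentable}\ref{itm:generators} preserve limits and jointly reflect isomorphisms, and Theorem \ref{thm:fixed} applies to each composite $\Map(C,W-)$.
\end{proof}

\section{Recovering morphisms from isomorphisms}\label{sec:definability}

We now study limit-preserving functors along which objects and isomorphisms can be lifted. In \S\ref{ssec:liftable} we use Corollary \ref{cor:fixed} to lift a supply of non-invertible morphisms. In \S\ref{ssec:main} we show that this supply is large enough to prove our main theorem.

\subsection{Liftable morphisms}\label{ssec:liftable}

\begin{defn}[implicit equivalences]
A functor $G\colon\qL\to\qK$ is an \emph{implicit equivalence} if
\begin{enumerate}
\item every object of $\qK$ is isomorphic to one of the form $GX$, and
\item every isomorphism $GX\to GY$ in $h\qK$ is the image of an isomorphism $X\to Y$ in $h\qL$.
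\end{enumerate}
Equivalently, the homotopy fibres of $\qL^{\simeq}\to\qK^{\simeq}$ are non-empty and connected. A morphism $f\colon A\to B$ of $\qK$ is then \emph{liftable} if there are a morphism $g\colon X\to Y$ of $\qL$ and isomorphisms $\varphi\colon GX\to A$ and $\psi\colon GY\to B$ with $f\varphi=\psi\circ Gg$ in $h\qK$.
\end{defn}

\begin{obs}\label{obs:liftable}
By (ii), if $f$ is liftable then such a $g$ exists for \emph{every} choice of $(X,\varphi)$ and $(Y,\psi)$. Consequently the liftable morphisms are closed under composition. They include all isomorphisms.
\end{obs}

For the rest of \S\ref{ssec:liftable}, let $G\colon\qL\to\qK$ be a limit-preserving implicit equivalence from a complete quasi-category to a presentable one, and let $\Gamma$ be as in Corollary \ref{cor:fixed}.

\begin{lem}\label{lem:liftable}
The following morphisms of $\qK$ are liftable:
\begin{enumerate}
\item the diagonal $A\to A^K$, for any small space $K$;
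\item the projection $A^{hF}\to A$, for any action of a small free group $F$;
\item the projection $\lim_nA_n\to A_0$, for any tower $\cdots\to A_1\to A_0$ whose transition maps are liftable.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ preserves limits, it is enough in each case to lift the diagram in question to $\qL$, up to isomorphism of diagrams. In (i) we take the constant diagram at a lift of $A$, together with its constant cone.

In (ii), the action is a map $BF\to\qK^{\simeq}$. The space $BF$ is equivalent to a bouquet of circles, and $\qL^{\simeq}\to\qK^{\simeq}$ is surjective on components and on fundamental groups. So this map lifts up to homotopy.

In (iii), choose lifts of the objects $A_n$ and then, by Observation \ref{obs:liftable}, lifts of the transition maps between these. The inclusion of the graph $\cdots\to1\to0$ into the nerve of $\omega\op$ is inner anodyne. Hence these data extend to a tower in $\qL$. For the same reason, the homotopy commutative squares that compare its image with the given tower assemble into an isomorphism of towers.
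\end{proof}

\begin{lem}\label{lem:s-liftable}
If $W\colon\Par\to\qK$ preserves filtered colimits, then $s\colon W(\emptyset)\to W(\Gamma)$ is liftable.
\end{lem}

\begin{proof}
The morphism $s$ is the composite
\[
W(\emptyset)\longrightarrow W(\emptyset)^{h\Gamma}\xrightarrow{\ s^{h\Gamma}\ }W(\Gamma)^{h\Gamma}\longrightarrow W(\Gamma).
\]
The first map is a diagonal, and the second is an isomorphism by Corollary \ref{cor:fixed}. The third is the projection from the limit of the tower $A_n=W(\Gamma)^{h\Gamma_n}$, whose transition maps are the projections $A_n^{hF_n}\to A_n$. So all three are liftable by Lemma \ref{lem:liftable}.
\end{proof}

\begin{prop}\label{prop:split}
For every split monomorphism $i\colon A\to B$ in $\qK$ there is an object $C$ with an action of $\Gamma$ and a morphism $j\colon B\to C$, equivariant for the trivial action on $B$, such that
\begin{enumerate}
\item $j$ is a split monomorphism,
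\item $j^{h\Gamma}\colon B^{h\Gamma}\to C^{h\Gamma}$ is an isomorphism, and
\item both $j$ and $ji$ are liftable.
\end{enumerate}
\end{prop}

\begin{proof}
A retraction of $i$, together with a homotopy witnessing it, makes $B$ an object of the quasi-category $(\qK_{/A})_{\id_A/}$. This is cocomplete and has $A$ as a zero object. For a set $T$, form the cofibre there of the map $B\to\coprod_{T_+}B$ that includes the summand indexed by the base point. The cofibre is functorial in the pointed set $T_+$ and preserves filtered colimits in that variable. The forgetful functor to $\qK$ also preserves filtered colimits \cite[1.2.13.8, 4.4.2.9]{HTT}. We obtain a functor
\[
W\colon\Par\to\qK
\]
that preserves filtered colimits and carries $\emptyset\to\{*\}$ to $i\colon A\to B$.

The functor $W'(T)=W(\{*\}\sqcup T)$ preserves filtered colimits too, and $W'(\emptyset)=B$. Put $C=W'(\Gamma)$ and let $j$ be the map $s\colon W'(\emptyset)\to W'(\Gamma)$. It has the retraction $q$, it satisfies (ii) by Corollary \ref{cor:fixed}, and it is liftable by Lemma \ref{lem:s-liftable}.

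Finally, $ji$ is the map $W(\emptyset)\to W(\{*\}\sqcup\Gamma)$. Any bijection $\{*\}\sqcup\Gamma\cong\Gamma$ identifies this with $s\colon W(\emptyset)\to W(\Gamma)$, which is liftable by Lemma \ref{lem:s-liftable} applied to $W$.
\end{proof}

\subsection{The definability theorems}\label{ssec:main}

\begin{thm}[definability]\label{thm:main}
Let $G\colon\qL\to\qK$ be a right adjoint from a complete quasi-category to a presentable one. If $G$ is an implicit equivalence, then it is an equivalence.
\end{thm}

\begin{proof}
Let $L$ be the left adjoint, with unit $\eta$ and counit $\varepsilon$, and put $R=GL$. We work with the induced adjunction between homotopy categories. For each object $A$ of $\qK$, choose an isomorphism $\varphi\colon GX\to A$ and define
\[
r_A=\varphi\circ G\varepsilon_X\circ R(\varphi^{-1})\colon RA\longrightarrow A.
\]
If $f\colon A\to B$ is liftable, then Observation \ref{obs:liftable} and the naturality of $\varepsilon$ give
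\begin{equation}
f\circ r_A=r_B\circ Rf,\tag{$\dagger$}
\end{equation}
whichever choices were made for $A$ and $B$. Taking $f$ to be an identity, we see that $r_A$ does not depend on the choice. In particular $r_{RA}=G\varepsilon_{LA}$. The triangle identities now yield
\[
r_A\circ\eta_A=\id_A\qquad\text{and}\qquad r_{RA}\circ R\eta_A=\id_{RA}.
\]

We claim that $(\dagger)$ also holds for every split monomorphism $i\colon A\to B$. Choose $j\colon B\to C$ as in Proposition \ref{prop:split}. Since $ji$ and $j$ are liftable,
\[
j\circ i\circ r_A=r_C\circ Rj\circ Ri=j\circ r_B\circ Ri.
\]
As $j$ has a retraction it may be cancelled, which proves the claim.

The unit $\eta_A$ is a split monomorphism, with retraction $r_A$. The claim therefore gives $\eta_A\circ r_A=r_{RA}\circ R\eta_A=\id_{RA}$. So $\eta$ is an isomorphism and $L$ is fully faithful. For any object $X$ of $\qL$, the isomorphism $\eta_{GX}\colon GX\to GLGX$ lifts to an isomorphism $X\to LGX$. Thus $L$ is also essentially surjective, and $L$ and $G$ are inverse equivalences.
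\end{proof}

For the inclusion of a subcategory there is no need to assume that a left adjoint exists.

\begin{thm}[wide subcategories]\label{thm:wide}
If $\qK$ is presentable and $\qL\subseteq\qK$ is a wide subcategory that is closed under limits, then $\qL=\qK$.
\end{thm}

\begin{proof}
The inclusion is a limit-preserving implicit equivalence, and its liftable morphisms are the morphisms of $\qL$. Let $i\colon A\to B$ be a split monomorphism and choose $j\colon B\to C$ as in Proposition \ref{prop:split}. The action of $\Gamma$ on $C$ is a diagram in $\qL$. The equivariant morphism $ji$ is a cone over it whose only leg lies in $\qL$. By \ref{defn:closed}\ref{itm:induced}, the induced morphism
\[
A\xrightarrow{\ i\ }B\xrightarrow{\ \delta\ }B^{h\Gamma}\xrightarrow{\ j^{h\Gamma}\ }C^{h\Gamma}
\]
lies in $\qL$, where $\delta$ is the diagonal. Since $j^{h\Gamma}$ is an isomorphism, $\delta i$ lies in $\qL$. The projection $B^{h\Gamma}\to B$ lies in $\qL$ and is a retraction of $\delta$, so $i$ lies in $\qL$.

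An arbitrary morphism $f\colon A\to B$ is the composite of the split monomorphism $(\id,f)\colon A\to A\times B$ and a product projection, so it too lies in $\qL$.
\end{proof}

\begin{cor}\label{cor:cores}
A cone over a small diagram of presentable quasi-categories and right adjoints, whose summit is presentable and whose legs are right adjoints, is a limit cone if and only if the induced cone of cores is a limit cone.
\end{cor}

\begin{proof}
By \ref{rec:presentable}\ref{itm:PrR}, the comparison functor from the summit to the limit is a right adjoint between presentable quasi-categories. The core of a limit is the limit of the cores, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{ex}[equational theories]
Suppose that an equational theory is extended by new operations and equations, and that every algebra for the old theory carries exactly one algebra structure for the new theory extending the given one. Then the forgetful functor is an implicit equivalence, since structure can be transported along isomorphisms. It is also a right adjoint between locally presentable categories. By Theorem \ref{thm:main} it is an equivalence, so the two theories have the same free algebras. Hence each new operation is given by a term in the old ones. Beth's theorem provides only a first-order definition.
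\end{ex}

\begin{rmk}[necessity of the hypotheses]\label{rmk:sharp}
The following examples are all ordinary categories.
\begin{enumerate}
\item The functor $T\mapsto T_+$ from sets to pointed sets is a left adjoint and an equivalence on cores, but is not an equivalence. Its opposite shows that Theorems \ref{thm:main} and \ref{thm:wide} fail if $\qK$ is merely complete and cocomplete.
\item A bijection on isomorphism classes is not enough. The algebras for one unary operation $c$ subject to $c(x)=c(y)$ are the pointed sets and the empty set. Their forgetful functor to $\Set$ is a right adjoint that is bijective on isomorphism classes.
\item Without essential surjectivity, $G$ need not be full. The forgetful functor from monoids to semigroups is full on isomorphisms but not on all morphisms.
\end{enumerate}
\end{rmk}

\section{Existence and construction of limits and colimits}\label{sec:construction}

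We return to the questions raised in the introduction. In \S\ref{ssec:automatic} we show that an adjoint which exists for all structured quasi-categories of a given kind is respected by all maps between them. In \S\ref{ssec:transfer} we use this to carry existence theorems from quasi-categories to an arbitrary $\infty$-cosmos. In \S\ref{ssec:weighted} we treat weighted colimits in enriched categories.

\subsection{Automatic exactness}\label{ssec:automatic}

\begin{thm}[existence implies exactness]\label{thm:exactness}
Let $\qD$ be presentable, let $U,V\colon\qD\to\qCat$ preserve limits, and let $\alpha\colon U\to V$ be a natural transformation. If every component $\alpha_M\colon UM\to VM$ has a left adjoint, then every naturality square of $\alpha$ is exact. The same holds for right adjoints.
\end{thm}

\begin{proof}
Regard $\alpha$ as a limit-preserving functor $\qD\to\qCat^{\Delta^1}$. By Proposition \ref{prop:radj}, the preimage of $\Radj$ is a subcategory of $\qD$ that is closed under limits. By hypothesis it is wide. So it is all of $\qD$, by Theorem \ref{thm:wide}. For right adjoints use $\Ladj$.
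\end{proof}

Here $\qD$ encodes the hypotheses of an existence theorem and $\alpha$ encodes its conclusion. The requirement that $\qD$ be presentable is mild.

\begin{obs}[presentable hypotheses]\label{obs:doctrines}
Let $\qD$ be presentable and let $\beta$ be a natural transformation between two right adjoints $\qD\to\qCat$. Consider the subcategory of those objects $M$ for which $\beta_M$ has a left adjoint and those morphisms whose naturality squares are exact. It is a pullback of $\Radj\to\qCat^{\Delta^1}$ along a right adjoint. By \ref{rec:presentable}\ref{itm:PrR} and Proposition \ref{prop:radj}, it is presentable and its inclusion into $\qD$ is a right adjoint. The same is true if we ask instead that $\beta_M$ have a right adjoint, or that it be an equivalence. Any small set of such conditions may be imposed at once, and the process may be repeated.

Starting from $\qD=\qCat^I$, for a small simplicial set $I$, we may in this way require that specified limits and colimits exist, that specified functors be (co)cartesian fibrations, and that specified comparison functors be equivalences. In particular, the diagonals $\qA\to\qA^J$ show that for small sets $\Phi$ and $\Psi$ of small simplicial sets there is a presentable subcategory
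\[
\qCat^{\Phi,\Psi}\subseteq\qCat
\]
of quasi-categories with $\Phi$-limits and $\Psi$-colimits and functors that preserve them, and that its inclusion preserves limits.
\end{obs}

\subsection{Transfer to an arbitrary \texorpdfstring{$\infty$}{infinity}-cosmos}\label{ssec:transfer}

\begin{defn}[instances]
Let $\alpha\colon U\to V$ be a natural transformation between limit-preserving functors from a presentable quasi-category to $\qCat$. A functor $u\colon A\to B$ in an $\infty$-cosmos $\eK$ is an \emph{instance} of $\alpha$ if, for each $e\colon D'\to D$, the precomposition square from $\Fun_{\eK}(D,u)$ to $\Fun_{\eK}(D',u)$ is isomorphic to a naturality square of $\alpha$. A commutative square between two instances is a \emph{map of instances} if its image under each $\Fun_{\eK}(D,-)$ is isomorphic to a naturality square of $\alpha$.
\end{defn}

Informally, the hypotheses encoded by the domain of $U$ and $V$ hold representably in $\eK$.

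\begin{thm}[transfer]\label{thm:transfer}
If every component of $\alpha$ has a left adjoint, then in every $\infty$-cosmos every instance of $\alpha$ has a left adjoint and every map of instances is exact. The same holds for right adjoints.
\end{thm}

\begin{proof}
The naturality squares of $\alpha$ are exact by Theorem \ref{thm:exactness}. The two assertions are then the two parts of Proposition \ref{prop:representable}.
\end{proof}

\begin{thm}[existence implies construction]\label{thm:limits}
Let $\Phi$ and $\Psi$ be small sets of small simplicial sets and let $X$ be a small simplicial set. The following are equivalent.
\begin{enumerate}
\item Every small quasi-category with $\Phi$-limits and $\Psi$-colimits has $X$-limits.
\item In every $\infty$-cosmos, every $\infty$-category with $\Phi$-limits and $\Psi$-colimits has $X$-limits, and every functor between such $\infty$-categories that preserves $\Phi$-limits and $\Psi$-colimits preserves $X$-limits.
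\item In every small quasi-category with $\Phi$-limits and $\Psi$-colimits, every diagram of shape $X$ has a limit that lies in the closure of its vertices under $\Phi$-limits and $\Psi$-colimits.
\end{enumerate}
The same holds with $X$-colimits in place of $X$-limits.
\end{thm}

\begin{proof}
Assume (i), and let $\alpha$ be the diagonal $\qA\to\qA^X$, regarded as natural in $\qA\in\qCat^{\Phi,\Psi}$. Its components have right adjoints. Suppose that $A\in\eK$ has $\Phi$-limits and $\Psi$-colimits. By Proposition \ref{prop:representable}, the quasi-categories $\Fun_{\eK}(D,A)$ and the precomposition functors between them lie in $\qCat^{\Phi,\Psi}$. Since $\Fun_{\eK}(D,A^X)\cong\Fun_{\eK}(D,A)^X$, this makes the diagonal $A\to A^X$ an instance of $\alpha$. In the same way, a functor that preserves $\Phi$-limits and $\Psi$-colimits gives a map of instances. So (ii) follows from Observation \ref{obs:doctrines} and Theorem \ref{thm:transfer}.

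Assume (ii), and let $d\colon X\to\qA$ be a diagram as in (iii). Let $\qA_0\subseteq\qA$ be the smallest full subcategory that contains the vertices of $d$ and is closed under $\Phi$-limits and $\Psi$-colimits. Applying (ii) to this inclusion, in the $\infty$-cosmos of quasi-categories, we find that $d$ has a limit in $\qA_0$ which is also a limit in $\qA$. This proves (iii), which plainly implies (i).

For $X$-colimits, use left adjoints to the diagonal throughout.
\end{proof}

When $\Psi$ is empty and $\Phi$ consists of the cospan and the discrete simplicial sets of each cardinality less than $\kappa$, the implication from (i) to (ii) turns the bare statement of \cite[4.4.2.6]{HTT} into \cite[6.3.9]{RV}.

\subsection{The closure of a class of weights}\label{ssec:weighted}

Let $\eV$ be an ordinary symmetric monoidal closed category that is locally small, complete, and cocomplete. We follow \cite{Kelly}, so $\eV$-categories may be large. A \emph{weight} is a $\eV$-functor $\psi\colon\eJ\op\to\eV$ with $\eJ$ small.

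\begin{rec}[free cocompletions]\label{rec:free}
Let $\Phi$ be a class of weights. For a $\eV$-category $\eC$, let $\Phi(\eC)$ be the closure of the representables under $\Phi$-colimits in the $\eV$-category of small presheaves on $\eC$. Any functor from $\eC$ to a $\Phi$-cocomplete $\eV$-category extends, uniquely up to isomorphism, to a $\Phi$-cocontinuous functor on $\Phi(\eC)$ \cite[5.35]{Kelly}.

The \emph{closure} $\Phi^*$ consists of the weights $\psi$ such that every $\Phi$-cocomplete $\eV$-category is $\psi$-cocomplete and every $\Phi$-cocontinuous functor between such $\eV$-categories is $\psi$-cocontinuous. Albert and Kelly prove that $\psi\colon\eJ\op\to\eV$ lies in $\Phi^*$ if and only if it lies in $\Phi(\eJ)$; see \cite{AK} or \cite[\S3]{KS}.
\end{rec}

Since $\eV$ need not be presentable and $\Phi$ need not be small, Theorem \ref{thm:wide} does not apply as it stands. However there are no higher coherences to handle, and one use of the displacement argument suffices.

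\begin{thm}\label{thm:AK}
Let $\Phi$ be any class of weights and let $\psi\colon\eJ\op\to\eV$ be a weight. If every $\Phi$-cocomplete $\eV$-category is $\psi$-cocomplete, then $\psi\in\Phi^*$.
\end{thm}

\begin{proof}
For a class $S$, let $\eJ_S$ be obtained from $\eJ$ by adjoining objects $z_s$ for $s\in S$. We put $\eJ_S(j,z_s)=\psi(j)$, take $\eJ_S(z_s,z_s)$ to be the unit of $\eV$, and take all other new hom-objects to be initial. A functor $\eJ_S\to\eC$ amounts to a functor $d\colon\eJ\to\eC$ together with an $S$-indexed family of $\psi$-weighted cocones $\psi\to\eC(d-,c_s)$.

Let $\Omega$ be the class of small ordinals, put $\eB=\Phi(\eJ_\Omega)$, and let $y\colon\eJ\to\eB$ be the restricted Yoneda embedding. For each small $S\subseteq\Omega$, left Kan extension along the full inclusion $\eJ_S\to\eJ_\Omega$ is fully faithful and cocontinuous. It identifies $\Phi(\eJ_S)$ with the closure $\eB_S$ of $\eJ_S$ under $\Phi$-colimits in $\eB$. The union of the $\eB_S$ is closed under $\Phi$-colimits, because weights have small domains, and so it is all of $\eB$.

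By hypothesis $y$ has a $\psi$-weighted colimit $L$ in $\eB$. Choose a small $S$ with $L\in\eB_S$ and a permutation $\sigma$ of $\Omega$ with $\sigma S\cap S=\emptyset$. Then $\sigma$ induces an autoequivalence of $\eB$ that fixes $y$, so $\sigma L\cong L$, and $\sigma L$ lies in $\eB_{\sigma S}$.

The hypothesis also applies to $\eB_\emptyset$, so there is some $\psi$-weighted cocone under $y$ whose vertex lies in $\eB_\emptyset$. Let $e\colon\eB\to\eB$ be the $\Phi$-cocontinuous functor that restricts to the inclusion on $\eJ_S$ and sends the cocone with vertex $z_s$ to this one for every $s\notin S$. Then $e$ is isomorphic to the inclusion on $\eB_S$, and it carries $\eB_{\sigma S}$ into $\eB_\emptyset$. Hence
\[
L\cong eL\cong e\sigma L\in\eB_\emptyset.
\]

So $L$ is the left Kan extension of a presheaf $P\in\Phi(\eJ)$. It follows that $L|_{\eJ}\cong P$ and that $\eB(L,Q)\cong[\eJ\op,\eV](P,Q|_{\eJ})$ for all $Q\in\eB$. The colimit cocone is thus a map $\eta\colon\psi\to P$, and its universal property says that
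\[
\eta^*\colon[\eJ\op,\eV](P,Q|_{\eJ})\longrightarrow[\eJ\op,\eV](\psi,Q|_{\eJ})
\]
is invertible for all $Q\in\eB$. Taking $Q=z_s$, for which $Q|_{\eJ}=\psi$, we obtain $\rho\colon P\to\psi$ with $\rho\eta=\id$. Taking $Q=L$, the equation $\eta\rho\eta=\eta$ gives $\eta\rho=\id$. Therefore $\psi\cong P$ lies in $\Phi(\eJ)$, and $\psi\in\Phi^*$ by Recollection \ref{rec:free}.
\end{proof}

\section{Descent and object classifiers}\label{sec:descent}

Our last application uses the full strength of Theorem \ref{thm:main}, since the functors involved are not known in advance to be inclusions of subcategories. In \S\ref{ssec:vanKampen} we show that descent for objects implies descent for morphisms. In \S\ref{ssec:topoi} we deduce the characterisation of $\infty$-topoi.

\subsection{Van Kampen colimits}\label{ssec:vanKampen}

\begin{defn}[descent data]
Let $X_\bullet\colon I\to\qK$ be a small diagram in a presentable quasi-category, with colimit $X$. Let $\Desc(X_\bullet)$ be the full subcategory of $(\qK^I)_{/X_\bullet}$ spanned by the \emph{cartesian} transformations, those whose naturality squares are pullbacks. By \cite[3.3.3.2]{HTT}, it is the limit of the slices $\qK_{/X_i}$ along the pullback functors. Pulling back along the colimit cocone defines a functor
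\[
G\colon\qK_{/X}\longrightarrow\Desc(X_\bullet),
\]
which has a left adjoint given by forming colimits. The colimit $X$ is \emph{van Kampen} if $G$ is an equivalence.
\end{defn}

\begin{prop}\label{prop:vanKampen}
A small colimit $X=\colim_iX_i$ in a presentable quasi-category is van Kampen if and only if the map
\[
(\qK_{/X})^{\simeq}\longrightarrow\lim_i\,(\qK_{/X_i})^{\simeq}
\]
has non-empty connected homotopy fibres.
\end{prop}

\begin{proof}
The slices are presentable \cite[5.5.3.10]{HTT}, and each pullback functor is right adjoint to postcomposition. So $\Desc(X_\bullet)$ is presentable by \ref{rec:presentable}\ref{itm:PrR}. The displayed map is the one induced by the right adjoint $G$ on cores, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{A characterisation of \texorpdfstring{$\infty$}{infinity}-topoi}\label{ssec:topoi}

\begin{defn}[{classifying objects, \cite[6.1.6.1, 6.1.6.4]{HTT}}]
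Write $O(X)=(\qK_{/X})^{\simeq}$; this is a functor from $\qK\op$ to large spaces. A class $\Sigma$ of morphisms that is stable under pullback determines a subfunctor $O_\Sigma\subseteq O$, consisting of the components of the morphisms in $\Sigma$. A \emph{classifying object} for $\Sigma$ is an object that represents $O_\Sigma$. A morphism $Y\to X$ is \emph{relatively $\kappa$-compact} if $Z\times_XY$ is $\kappa$-compact for every morphism $Z\to X$ with $Z$ $\kappa$-compact.
\end{defn}

\begin{thm}\label{thm:topos}
For a presentable quasi-category $\qK$ the following are equivalent.
\begin{enumerate}
\item $\qK$ is an $\infty$-topos.
\item For all sufficiently large regular cardinals $\kappa$, the class of relatively $\kappa$-compact morphisms has a classifying object.
\item Every small set of morphisms is contained in a pullback-stable class that has a classifying object.
\item The functor $O$ carries small colimits in $\qK$ to limits.
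\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) is part of \cite[6.1.6.8]{HTT}.

Assume (ii). In a presentable quasi-category the formation of pullbacks is an accessible functor, so there are arbitrarily large regular cardinals $\kappa$ for which the $\kappa$-compact objects are closed under pullbacks; see the proof of \cite[6.1.6.7]{HTT}. Given a small set of morphisms, choose such a $\kappa$ to which (ii) applies and for which all their domains and codomains are $\kappa$-compact. The given morphisms are then relatively $\kappa$-compact, which proves (iii).

Assume (iii) and let $X=\colim_iX_i$. For each class $\Sigma$ with a classifying object there is a commutative square
\[
\begin{tikzcd}
O_\Sigma(X)\arrow[r,"\simeq"]\arrow[d,hook] & \lim_iO_\Sigma(X_i)\arrow[d,hook]\\
O(X)\arrow[r] & \lim_iO(X_i).
\end{tikzcd}
\]
The top map is an equivalence because $O_\Sigma$ is representable, and the vertical maps are inclusions of components. A point of $\lim_iO(X_i)$ involves only a small set of morphisms $Y_i\to X_i$, so it lies in the upper right corner for some $\Sigma$. Hence the bottom map is essentially surjective. Any two points of $O(X)$ lie in a common $O_\Sigma(X)$, so the bottom map is fully faithful. This proves (iv).

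Assume (iv). By Proposition \ref{prop:vanKampen}, every small colimit $X=\colim_iX_i$ is van Kampen. Consider a cartesian transformation $Y_\bullet\to X_\bullet$ and a cocone from $Y_\bullet$ to an object $Y$ that lies over the colimit cocone of $X_\bullet$. The induced morphisms $\colim_iY_i\to Y$ and $Y_\bullet\to GY$ are transposes under an adjoint equivalence, so one is an isomorphism if and only if the other is. That is, the cocone under $Y_\bullet$ is a colimit cocone if and only if each $Y_i\to X_i\times_XY$ is an isomorphism. A presentable quasi-category with this property is an $\infty$-topos, by \cite[6.1.0.6]{HTT}.
\end{proof}

\begin{rmk}
The corresponding statement for ordinary topoi is false. The category of pointed sets is locally presentable, and the two-element pointed set is a subobject classifier, but its colimits are not universal. The proof above depends on being able to classify all objects of each slice.
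\end{rmk}

\end{document}
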